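# Portfolio compression for arbitrary preferences in an incomplete market

Claude

*Autonomous unpublished manuscript*

**Abstract**

An investor may hold at most $m$ of $n$ stocks at a time, in a market with random coefficients. We show that every distribution of terminal wealth available to this investor is attained exactly by trading one fund, the $m$-stock portfolio with the largest Sharpe ratio. It suffices that this ratio be unhedgeable, or that its $L_2$ norm in time be nonrandom. Nothing is assumed about the utility. We also prove that optimal strategies exist for a wide class of nonconcave, discontinuous utilities, and we give converses for both hypotheses on the market.

## 1 Introduction

This paper concerns an investor who trades a bond and $n$ stocks, and who may hold at most $m$ of the stocks at any moment. Without this restriction the problem is that of Merton (1969). Dokuchaev and Haussmann (2001) introduced the restriction and called it portfolio compression. Their rule is to hold the $m$ stocks with the largest market price of risk, or Sharpe ratio, $\rho(t)$. They justify it for logarithmic utility. For other utilities they assume that the coefficients are independent of the driving Wiener process and, in addition, that $R=\int_0^T\rho(t)^2dt$ is nonrandom or that the utility is of power or quadratic type. They also need uniqueness and growth conditions for a Lagrangian maximizer.

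Most related work concerns $m=n$. Khanna and Kulldorff (1999) proved a mutual fund theorem for general utilities and nonrandom coefficients. Schachermayer, Sîrbu and Taflin (2009) proved one for concave utilities when options on the log-optimal portfolio can be replicated with one fund. The closest result is that of Dokuchaev (2014): for independent coefficients and a class of continuous nondecreasing utilities, the optimal value can be *approached* with one fund. Dokuchaev (2011) has a similar approximate result with several funds. Closed nonconvex constraints were treated by Hu, Imkeller and Müller (2005) for exponential, power and logarithmic utility.

Exact statements about distributions usually rest on the quantile method of Dybvig (1988) and He and Zhou (2011), which works with a single pricing kernel. Bernard and Sturm (2022) discuss the obstacles in incomplete markets. For nonconcave utilities, existence theorems were obtained by Reichlin (2013) for a given pricing measure, and by Bichuch and Sturm (2014) when the dual optimizer has no atoms.

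We prove that *either* independence *or* constancy of $R$ is enough, for every $m\le n$ and every criterion that depends on the law of terminal wealth. The conclusion is exact equality of the sets of attainable laws. For $m=n$ this replaces the approximation in Dokuchaev (2014) by attainment and removes all conditions on the utility. We then prove existence for nonconcave utilities under a condition that can be read off the coefficients. Finally we show that the rule fails without some hypothesis on the market, and we characterize its validity in three settings.

Sections two and three describe the market and the problem. In Section four a given distribution is replicated with one fund. Section five contains the main theorem and the existence theorem, and Section six the converses. All proofs are in the Appendix.

## 2 The Model and Definitions

Let $\{\mathcal F_t\}_{0\le t\le T}$ be a filtration satisfying the usual conditions, and let $w$ be an $n$-dimensional Wiener process for it. All $\sigma$-algebras are completed. The bond earns interest at rate $r(t)$, and the stock prices satisfy
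$$dS_i(t)=S_i(t)\Big(a_i(t)dt+\sum_j\sigma_{ij}(t)dw_j(t)\Big).$$
The process $\mu=(r,a,\sigma)$ is progressive and bounded, and $\sigma\sigma^\top$ is uniformly positive definite. The filtration may be the one generated by $(w,\mu)$, or a larger one. Put $\widetilde a=a-r(1,\dots,1)^\top$ and $\theta=\sigma^{-1}\widetilde a$. For a continuous semimartingale $M$ starting at $0$, write $\mathcal E(M)=\exp(M-\langle M\rangle/2)$.

All amounts are measured in units of the bond. If $\pi_i(t)$ is the amount in stock $i$, the wealth is
$$X(t,\pi)=X_0+\int_0^t\pi^\top\sigma\,(\theta\,du+dw),\qquad X_0>0.$$

**Definition 2.1** *A progressive process $\pi$ with $\int_0^T|\pi|^2dt<\infty$ a.s. is admissible if its wealth satisfies*
$$\mathbf E\sup_{t\le T}\,(X(t)^-)^2<\infty.\tag{2.1}$$

This covers nonnegative wealth and square integrable strategies. Dokuchaev and Haussmann impose a budget equality instead of (2.1). Like the usual class of nonnegative wealth processes, our class allows money to be thrown away.

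A *selection* is a progressive process $I(t)$ whose values are nonempty subsets of $\{1,\dots,n\}$ with at most $m$ elements. Let $\Sigma(I)$ be the set of admissible strategies with $\pi_i(t)=0$ for $i\notin I(t)$, and let $\Sigma(m)=\bigcup_I\Sigma(I)$.

Let $\theta_I(t)$ be the orthogonal projection of $\theta(t)$ on the span of the rows of $\sigma(t)$ indexed by $I(t)$. Set
$$\rho_I(t)=|\theta_I(t)|,\qquad R_I=\int_0^T\rho_I(t)^2dt.$$
The *fund* $f_I(t)$ is the portfolio supported by $I(t)$ with $\sigma^\top f_I=\theta_I/\rho_I$. When $\rho_I=0$, it is the long position in the first stock of $I(t)$ with $|\sigma^\top f_I|=1$.

We fix a reference selection $\hat I$ and write $\rho,R,f$ for $\rho_{\hat I},R_{\hat I},f_{\hat I}$. We call $\hat I$ *maximal* if $\rho\ge\rho_I$ for all selections $I$. A maximal selection is found by maximizing over finitely many sets at each $(t,\omega)$.

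**Definition 2.2** *A fund strategy is an admissible strategy $\pi=Hf$ with $H$ scalar. A strategy $\pi$ is efficient if $\pi^\top\widetilde a=\rho\,|\sigma^\top\pi|$ for a.e. $(t,\omega)$.*

The wealth of a fund strategy satisfies $dX=H(\rho\,dt+d\beta)$, where $\beta=\int f^\top\sigma\,dw$ is a scalar Wiener process. More generally, the wealth of any $\pi\in\Sigma(I)$ has the form
$$X=X_0+\int h\,(\lambda\,dt+db),\qquad b=\int e^\top dw,\quad |e|=1,\tag{2.2}$$
with $h=|\sigma^\top\pi|\ge0$ and $|\lambda|\le\rho_I$. To see this, take $e=\sigma^\top\pi/h$ and $\lambda=e^\top\theta$ when $h>0$, and take a fixed $e$ and $\lambda=0$ otherwise. Whenever we use (2.2), the processes $h,\lambda,e$ are progressive, $\lambda$ is bounded and $\int_0^Th^2dt<\infty$.

**Lemma 2.1** *Let $X$ satisfy (2.1) and (2.2), and let $\kappa$ be bounded and progressive with $h(\lambda-\kappa)\le0$. Then $X\,\mathcal E(-\int\kappa\,db)$ is a supermartingale, also in any larger filtration for which $b$ is a Wiener process. In particular, $X(T)\ge0$ implies $X\ge0$.*

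## 3 Problem statement

Let $U:\mathbf R\to[-\infty,\infty)$ be a Borel function. The problem is
$$\text{Maximize}\quad\mathbf EU(X(T,\pi))\quad\text{over}\quad\pi\in\Sigma(m),\tag{3.1}$$
where the expectation is $-\infty$ if the negative part is not integrable. A constraint on terminal wealth is imposed by setting $U=-\infty$ outside the permitted set.

We shall assume one of the following two conditions on the market.

**Condition 3.1** *The process $\rho$ is unhedgeable, in the sense that there is a filtration $\mathcal G_t\subset\mathcal F_t$ such that*

(i) *$\rho$ is progressive for $\{\mathcal G_t\}$;*

(ii) *$w$ is a Wiener process for $\{\mathcal F_t\vee\mathcal G_T\}$;*

(iii) *for each $t$, $\mathcal F_t$ and $\mathcal G_T$ are conditionally independent given $\mathcal G_t$.*

**Condition 3.2** *$R$ is nonrandom.*

*Remark 3.1.* Condition 3.1 holds if $\{\mathcal F_t\}$ is generated by $w$ and a filtration $\{\mathcal G_t\}$ that is independent of $w$ and satisfies (i). This includes the case of $\mu$ independent of $w$, with $\{\mathcal F_t\}$ generated by $(w,\mu)$. Only the scalar $\rho$ is restricted, so the volatilities and the selection may depend on the prices.

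The next condition is used only for existence.

**Condition 3.3** *$U$ is nondecreasing and upper semicontinuous, equal to $-\infty$ on $(-\infty,0)$ and finite on $(0,\infty)$. For some $C>0$ and $\gamma\in(0,1)$, $U(x)\le C(1+x^\gamma)$ for $x\ge0$.*

Logarithmic, power and goal achieving utilities all satisfy it.

We say that $\pi'$ *dominates* $\pi$ if $\mathbf P(X(T,\pi')>x)\ge\mathbf P(X(T,\pi)>x)$ for all $x$. The domination is *strict* if the two laws differ.

## 4 Replicating distributions

The terminal wealth of a given strategy usually cannot be replicated with the fund. We show that its distribution can.

**Proposition 4.1** *Let $X$ satisfy (2.1) and (2.2), with $h\ge0$. Assume either*

(a) *Condition 3.1 and $\lambda\le\rho$; or*

(b) *Condition 3.2, $R>0$ and $\int_0^T\lambda^2dt\le R$.*

*Then there are a fund strategy with wealth $Y$, $Y(0)=X_0$, and an adapted, right-continuous, nondecreasing process $K\ge0$ with $K(T-)=K(T)$, such that $Y-K$ satisfies (2.1) and*
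$$Y(T)-K(T)\ \text{ has the same law as }\ X(T).$$
*In case (a) the conditional laws given $\mathcal G_T$ agree. In case (b), $K$ is a constant, and it is positive if $\mathbf P(\int_0^T\lambda^2dt<R)>0$ and $X(T)$ is not constant.*

Case (b) combines Dybvig's rearrangement argument with the auxiliary stock of Dokuchaev and Haussmann.

Case (a) is the main difficulty. A rearrangement conditional on $\mathcal G_T$ would anticipate the coefficients. One would like instead to copy the strategy with $\beta$ in place of $b$, in the spirit of Khanna and Kulldorff (1999). But $h$ may depend on information that neither $b$ nor $\mathcal G_T$ contains.

We therefore add a small drift to $b$. The result is again a Wiener process, and its path reveals $X(T)$. The drift is switched off before it can raise the price of $X(T)$. Revealing a variable through an innovation process is familiar from Kyle (1985), and Wiener processes that generate a given filtration are studied by Émery (2005). What we need in addition is that the revelation costs nothing.

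The surplus $K$ can be disposed of by the device of Dudley (1977).

**Lemma 4.1** *For $Y$ and $K$ as in Proposition 4.1, some fund strategy has terminal wealth $Y(T)-K(T)$.*

## 5 Optimal strategies

**Theorem 5.1** *Let $I$ be a selection and $\pi\in\Sigma(I)$. Assume either*

(a) *Condition 3.1 and $\rho_I\le\rho$; or*

(b) *Condition 3.2 and $R_I\le R$ a.s.*

*Then the following hold.*

(i) *Some fund strategy has terminal wealth with the same law as $X(T,\pi)$. In case (a) the conditional laws given $\mathcal G_T$ agree.*

(ii) *If $\rho_I\le\rho$ and $\pi$ is not efficient, then some fund strategy strictly dominates $\pi$.*

(iii) *In case (b), if $\mathbf P(R_I<R)>0$ and $X(T,\pi)$ is not constant, then some fund strategy strictly dominates $\pi$.*

Theorem 6.1(ii) of Dokuchaev and Haussmann (2001) assumes independence, constancy of $R$ and regularity of $U$. Case (b) keeps only the constancy. Case (a) keeps only a weakened independence, and compares the Sharpe ratios pointwise. That comparison is automatic for a maximal selection, and by Example 6.1 it cannot be replaced by $R_I\le R$.

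**Corollary 5.1** *Let $\hat I$ be maximal, and assume Condition 3.1 or Condition 3.2. Then $\Sigma(m)$ and the fund strategies produce the same set of laws of terminal wealth. Hence for every $U$, and for any other criterion or constraint depending only on that law, the two classes have the same supremum. If it is attained in one class, it is attained in the other.*

*If $U$ is nondecreasing and is strictly increasing where finite, and the value of (3.1) is finite, then every optimal strategy is efficient.*

Thus one fund serves for mean-variance, quantile and rank-dependent criteria as well. Under Condition 3.1 the criterion may also depend on $\mathcal G_T$. This covers undiscounted wealth when $r$ is progressive for $\{\mathcal G_t\}$.

**Theorem 5.2** *Let $\hat I$ be maximal. Assume Condition 3.3, and Condition 3.1 or Condition 3.2. Then a fund strategy is optimal for (3.1) in each of the following cases:*

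(i) *$U$ is concave;*

(ii) *$\displaystyle\liminf_{u\downarrow0}\frac1u\int_{T-u}^T\rho(t)\,dt>0$ a.s.;*

(iii) *$R$ is nonrandom and positive.*

Given Corollary 5.1, cases (i) and (iii) follow by classical arguments. Case (ii) requires no information on a dual optimizer. It applies, for instance, whenever $\widetilde a(t)$ has a.s. a nonzero limit as $t\uparrow T$.

## 6 Necessity of the conditions

Fix the filtration, the process $w$, an integer $m<n$, and a progressive process $\rho$ lying between two positive constants. Let $\mathbf M(\rho)$ be the class of markets $\mu$ on this space in which the largest $m$-stock Sharpe ratio equals $\rho(t)$ and is attained by a unique set $\hat I(t)$.

**Theorem 6.1** *For a $\sigma$-algebra $\mathcal A\subset\mathcal F_T$, the following are equivalent.*

(a) *$w$ is a Wiener process for $\{\mathcal F_t\vee\mathcal A\vee\sigma\{R\}\}$.*

(b) *For every market in $\mathbf M(\rho)$, every $\delta\in(0,1)$ and every $\mathcal A$-measurable $\xi$ with $1\le\xi\le2$, the supremum of $\mathbf E\,\xi X(T)^\delta$ over nonnegative wealth is the same for $\Sigma(\hat I)$ as for $\Sigma(m)$.*

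With $\mathcal A$ trivial, this is an exact criterion for these power utilities in an arbitrary filtration. It also gives converses to both cases of Theorem 5.1. Call $\rho$ *universal* if, in every market of $\mathbf M(\rho)$, each strategy in $\Sigma(m)$ is dominated by one in $\Sigma(\hat I)$.

**Corollary 6.1** (i) *If $\{\mathcal F_t\}$ is generated by $w$, then $\rho$ is universal if and only if $R$ is nonrandom.*

(ii) *Let $\{\mathcal F_t\}$ be generated by $w$ and a filtration $\{\mathcal G_t\}$ for which $\rho$ is progressive. Then $\rho$ is universal, with domination understood conditionally on $\mathcal G_T$, if and only if $\mathcal G_T$ is independent of $w$.*

For unconditional domination in an arbitrary filtration we do not have an exact criterion. There Theorem 6.1(a), with $\mathcal A$ trivial, is necessary, and each of Conditions 3.1 and 3.2 is sufficient.

In the next two examples $r=0$, $\sigma$ is the identity, $0<X_0<1$, the process $a$ is independent of $w$, and the filtration is generated by $(w,a)$. So Condition 3.1 holds for the selections considered.

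**Example 6.1** *Let $n=2$, $m=1$, $T=2$, and let $\chi$ be uniform on $\{0,1\}$. Put $a(t)=(1,0)^\top$ for $t<1$ and $a(t)=(\chi,\sqrt{1+\chi})^\top$ for $t\ge1$. Then $R_{\{1\}}=R_{\{2\}}$, but some strategy in stock 2 is dominated by no strategy in stock 1.*

**Example 6.2** *Let $n=m=1$ and $a(t)=\mathbf 1_{\{t\ge\tau\}}$, with $\tau$ exponentially distributed. Let $U(x)=\mathbf 1_{\{x\ge1\}}$ for $x\ge0$ and $U(x)=-\infty$ for $x<0$. Then (3.1) has no optimal strategy.*

The second example shows that the alternatives (i)–(iii) in Theorem 5.2 cannot simply be omitted.

## 7 Appendix: Proofs

Throughout, $\bar\rho$ is a constant bound for $\rho$, $\Phi$ is the standard normal distribution function, and
$$s_k=T(1-2^{-k}),\qquad \hat Z=\mathcal E\Big(-\int\rho\,d\beta\Big),\qquad d\hat{\mathbf P}=\hat Z(T)\,d\mathbf P,\qquad \beta_*=\beta+\int\rho\,dt.$$
Under $\hat{\mathbf P}$, $\beta_*$ is a Wiener process.

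*Proof of Lemma 2.1.* With $Z=\mathcal E(-\int\kappa\,db)$,
$$d(ZX)=Z(h-\kappa X)\,db+Zh(\lambda-\kappa)\,dt.$$
So $ZX$ is a local supermartingale. It is bounded below by the integrable variable $-\sup Z\cdot\sup X^-$, and Fatou's lemma applies. For the last assertion take $\kappa=\lambda$. $\square$

*Proof of Proposition 4.1(a).* Let $\{\mathcal F_t^*\}$ be the usual augmentation of $\{\mathcal F_t\vee\mathcal G_T\}$. Then $b$ is an $\mathcal F^*$-Wiener process. Put $Z=\mathcal E(-\int\rho\,db)$ and $X_*=\sup_tX(t)^-$. By Lemma 2.1, $ZX$ is an $\mathcal F^*$-supermartingale. Condition 3.1(iii) gives
$$\mathbf E\{\xi\mid\mathcal G_T\vee\mathcal A\}=\mathbf E\{\xi\mid\mathcal G_t\vee\mathcal A\}\quad\text{for }\xi\in L_1(\mathcal F_t),\ \mathcal A\subset\mathcal F_t.\tag{7.1}$$

We shall construct an $\mathcal F$-progressive process $\alpha$, bounded on each $[0,s_k]$, with $\int_0^T|\alpha|\,dt\le1$. We then set
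$$\widetilde b=b+\int\alpha\,dt,\qquad\mathcal H_t=\mathcal G_T\vee\sigma\{\widetilde b(u):u\le t\},\qquad D=\mathcal E\Big(-\int\rho\,d\widetilde b\Big)=Ze^{-\int\rho\alpha\,dt}.$$
With $c=e^{\bar\rho}$ we have $Z/c\le D\le cZ$.

*Step 1: one stage of the construction.* Let $s=s_k$. Suppose that $\alpha$ is defined on $[0,s)$, that $\int_0^s|\alpha|\,dt\le1-2^{-k}$, and that on $[0,s]$ the process $\widetilde b$ is a Wiener process independent of $\mathcal G_T$. Choose $L$ so large that $\zeta=(-L)\vee(X(s)\wedge L)$ satisfies
$$\mathbf EZ(s)|X(s)-\zeta|\le2^{-k}.\tag{7.2}$$
Take $0<\delta<s_{k+1}-s$ and $N=\delta^{-2/3}$, with $\delta$ so small that $2LN\delta\le2^{-k-1}$. For $t\in[s,s+\delta]$ put
$$y(t)=b(t)-b(s)+N\zeta\,(t-s),\qquad\mathcal K_t=\mathcal H_s\vee\sigma\{y(u):s\le u\le t\}.$$

Let $\hat\zeta(t)$ and $v(t)$ be the conditional mean and variance of $\zeta$ given $\mathcal K_t$, and let $\nu$ be its conditional law given $\mathcal H_s$. The increments of $b$ after $s$ are independent of $\mathcal F_s^*$. Bayes' formula therefore gives $\hat\zeta(t)=\phi(t,y(t))$ and $v(t)=N^{-1}\phi_y(t,y(t))$, where
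$$\phi(t,y)=\frac{\int z\,e^{Nzy-N^2z^2(t-s)/2}\,\nu(dz)}{\int e^{Nzy-N^2z^2(t-s)/2}\,\nu(dz)},\qquad0\le\phi_y\le NL^2.$$
The innovation process
$$j(t)=y(t)-N\int_s^t\hat\zeta\,du=b(t)-b(s)+N\int_s^t(\zeta-\hat\zeta)\,du$$
is a continuous $\mathcal K$-martingale with quadratic variation $t-s$, hence a $\mathcal K$-Wiener process. The equation $y=j+N\int\phi(u,y)\,du$ has a Lipschitz coefficient, so $\mathcal K$ is generated by $\mathcal H_s$ and $j$. In particular, it satisfies the usual conditions. The process $D'(t)=D(s)\,\mathcal E(-\int_s^\cdot\rho\,dj)(t)$ is $\mathcal K$-adapted, and $Z/c\le D'\le cZ$.

Let $\Delta$ be the $\mathcal K$-optional projection of
$$Z(t)|X(t)-X(s)|=Z(t)X(t)+Z(t)X(s)-2Z(t)\,(X(t)\wedge X(s)).$$
The right side is a linear combination of three continuous supermartingales, so $\Delta$ is right-continuous. Define
$$\tau=\inf\{t\in[s,s+\delta]:D'(t)v(t)\le2Lc\,\Delta(t)\}\wedge(s+\delta),$$
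$$\alpha=N(\zeta-\hat\zeta)\ \text{ on }[s,\tau),\qquad\alpha=0\ \text{ on }[\tau,s_{k+1}).$$
By (7.1), the processes $\hat\zeta$, $v$ and $\Delta$ are $\mathcal F$-adapted, and hence so is $D'$. Thus $\tau$ is a stopping time for both $\mathcal F$ and $\mathcal K$, and $\alpha$ is $\mathcal F$-progressive. Also $\int_s^{s_{k+1}}|\alpha|\,dt\le2^{-k-1}$.

Up to time $\tau$, the increments of $\widetilde b$ are those of $j$. Afterwards they are those of $b$, which restarts at $\tau$ independently of $\mathcal F^*_\tau\supset\mathcal K_\tau$. So on $[0,s_{k+1}]$ the process $\widetilde b$ is a Wiener process independent of $\mathcal G_T$. Since $\tau$ is determined by $\mathcal H_s$ and the path of $j$ up to $\tau$ (Galmarino's test), it is an $\mathcal H$-stopping time, and $\mathcal H_{t\wedge\tau}=\mathcal K_{t\wedge\tau}$ for $t\ge s$.

Both $\zeta$ and $X(s)-\zeta$ are nondecreasing functions of $X(s)$. Hence the conditional covariance of $X(s)$ and $\zeta$ given $\mathcal K_t$ is at least $v(t)$. It is well defined because $D'(t)X(s)$ is integrable. Since $|\zeta-\hat\zeta|\le2L$,
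$$\mathbf E\{D'(t)X(t)(\zeta-\hat\zeta(t))\mid\mathcal K_t\}\ge D'(t)v(t)-2Lc\,\Delta(t).$$
On $\{t<\tau\}$ the right side is positive, $D'=D$, and $\mathcal K_t$ agrees with $\mathcal H_t$. Therefore
$$\mathbf E\{\alpha(t)D(t)X(t)\mid\mathcal H_t\}\ge0,\qquad s_k\le t<s_{k+1}.\tag{7.3}$$

*Step 2: the choice of $\delta$.* Keep $L$ fixed and let $\delta\to0$. Optional sampling gives $\mathbf EZ(\tau)(X(\tau)-X(s))\le0$. Hence
$$\mathbf E\Delta(\tau)\le2\,\mathbf EZ(\tau)(X(s)-X(\tau))^+\le2\,\mathbf E\Big\{Z(T)\sup_{s\le t\le s+\delta}(X(s)-X(t))^+\Big\}\to0,$$
by dominated convergence with the bound $Z(T)(|X(s)|+X_*)$.

On $\{\tau<s+\delta\}$, right-continuity gives $v(\tau)\le2Lc^2\Delta(\tau)/\inf_tZ(t)$, and this bound tends to zero in probability. On the complement, $v(\tau)=v(s+\delta)$, and
$$\mathbf Ev(s+\delta)\le\mathbf E\Big(\zeta-\frac{y(s+\delta)}{N\delta}\Big)^2=\frac1{N^2\delta}=\delta^{1/3}.$$
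Since $v\le L^2$, it follows that $\mathbf E(\zeta-\hat\zeta(\tau))^2=\mathbf Ev(\tau)\to0$. We fix $\delta$ so that
$$\mathbf E\Delta(\tau)+\mathbf E(\zeta-\hat\zeta(\tau))^2\le2^{-k}.\tag{7.4}$$
This completes stage $k$, whose objects we now mark with the index $k$. By induction and continuity, $\widetilde b$ is a Wiener process on $[0,T]$, independent of $\mathcal G_T$.

*Step 3: the projected wealth.* The process
$$DX+\int\rho\alpha DX\,dt=X_0+\int (D/Z)\,d(ZX)$$
is an $\mathcal F^*$-local supermartingale. On each $[0,s_k]$ it is bounded below by an integrable variable, because $\alpha$ is bounded there and $\sup_t\mathbf E|Z(t)X(t)|<\infty$. So it is a supermartingale on $[0,T)$. Since $\rho\ge0$ is $\mathcal G_T$-measurable, (7.3) gives, for $t<t'<T$ and $A\in\mathcal H_t$,
$$\mathbf E\,\mathbf 1_A\big(D(t')X(t')-D(t)X(t)\big)\le-\int_t^{t'}\mathbf E\,\mathbf 1_A\rho\alpha DX\,du\le0.$$
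Thus the $\mathcal H$-optional projection of $DX$ is a right-continuous supermartingale on $[0,T)$. Write it as $D\hat X$.

Then $\hat X(0)=X_0$, and $\hat X$ is an $\mathcal H$-supermartingale under $d\mathbf Q=D(T)\,d\mathbf P$. Moreover $\hat X(t)\ge-\mathbf E\{X_*\mid\mathcal H_t\}$, so $\hat X$ satisfies (2.1) by Doob's inequality. In particular, it has a $\mathbf Q$-integrable lower bound. Hence $\hat X(T)=\lim_{t\uparrow T}\hat X(t)$ exists and closes the supermartingale.

We claim that $\hat X(T)=X(T)$. We have
$$D(\tau_k)\big(\hat X(\tau_k)-\hat\zeta_k(\tau_k)\big)=\mathbf E\{D(\tau_k)(X(\tau_k)-\zeta_k)\mid\mathcal H_{\tau_k}\},$$
and by (7.2) and (7.4) this has $L_1$ norm at most $2c\,2^{-k}$. These summable bounds, together with (7.2), (7.4) and $\inf_tZ(t)>0$, show that
$$\hat X(\tau_k)-\hat\zeta_k(\tau_k),\qquad\hat\zeta_k(\tau_k)-\zeta_k,\qquad\zeta_k-X(s_k)$$
all tend to zero a.s. The claim follows because $X$ is continuous.

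*Step 4: passing to the fund.* The filtration $\mathcal H$ is generated by a Wiener process and an independent initial $\sigma$-algebra. The Doob–Meyer decomposition and martingale representation under $\mathbf Q$ therefore give
$$\hat X=X_0+\int H(\rho\,dt+d\widetilde b)-\hat K.$$
Here $\int_0^TH^2dt<\infty$, and $\hat K$ is right-continuous and nondecreasing, with $\hat K(0)=0$ and no jump at $T$.

By (7.1), both $D$ and $D\hat X$ are adapted to the smaller filtration $\mathcal H_t^\circ=\mathcal G_t\vee\sigma\{\widetilde b(u):u\le t\}$. Hence so is the covariation $[\hat X,\widetilde b]=\int H\,dt$. We may thus take $H$ to be $\mathcal H^\circ$-predictable, and then $\hat K$ is $\mathcal H^\circ$-adapted. In other words, $H(t)$ and $\hat K(t)$ are functionals of $\mathcal G_t$ and of the path of $\widetilde b$ up to $t$.

By Condition 3.1(ii), $\beta$ is also a Wiener process independent of $\mathcal G_T$. Substitute $\beta$ for $\widetilde b$ in these functionals, and call the results $H'$ and $K$. They are $\mathcal F$-adapted. With $Y=X_0+\int H'(\rho\,dt+d\beta)$, the pair $(Y-K,K)$ has the same conditional law given $\mathcal G_T$ as $(\hat X,\hat K)$. Since $Y\ge Y-K$, the strategy $H'f$ is admissible, and all the assertions follow. $\square$

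*Proof of Proposition 4.1(b).* Put $\hat\xi=R^{-1/2}\int_0^T\rho\,d\beta$. Since $R$ is constant, $\hat\xi$ is standard normal under $\mathbf P$, and $\hat Z(T)=\exp(-\sqrt R\,\hat\xi-R/2)$.

We first show that a $\hat{\mathbf P}$-integrable claim $G=g(\hat\xi)$ with $\mathbf E(G^-)^2<\infty$ is replicated with the fund from the initial wealth $\hat{\mathbf E}G$. Under $\hat{\mathbf P}$, the process $\int\rho\,d\beta_*$ is a Wiener process on $[0,R]$ run with the clock $\int\rho^2dt$, and $G$ is a function of its final value. Itô's representation and the time change show that $\hat{\mathbf E}\{G\mid\mathcal F_t\}$ equals $\hat{\mathbf E}G$ plus a stochastic integral with respect to $\beta_*$. By Hölder's inequality, its negative part is at most $C\,\mathbf E\{(G^-)^{3/2}\mid\mathcal F_t\}^{2/3}$. Doob's inequality in $L_{4/3}$ then gives (2.1).

Now let $\Lambda=\int_0^T\lambda^2dt$. On an extension of the space, take a standard normal $\eta$ independent of $\mathcal F_T$, and set
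$$\xi=R^{-1/2}\Big(\int_0^T\lambda\,db+\sqrt{R-\Lambda}\;\eta\Big),\qquad Z'=\exp(-\sqrt R\,\xi-R/2).$$
The variable $\xi$ is standard normal, because $\exp(iu\int\lambda\,db+\frac{u^2}2\int\lambda^2dt)$ is a bounded martingale for each real $u$. Also $\mathbf E\{Z'\mid\mathcal F_T\}=\mathcal E(-\int\lambda\,db)(T)$, so $\mathbf EZ'X(T)\le X_0$ by Lemma 2.1.

Let $q$ be the quantile function of $X(T)$, and put $g=q\circ\Phi$. For each $x$, the events $\{g(\xi)>x\}$ and $\{X(T)>x\}$ have equal probability. Among events of that probability, the first is the a.s. unique minimizer of the integral of $Z'$. Integrating the difference over $x$ gives
$$\hat{\mathbf E}g(\hat\xi)=\mathbf EZ'g(\xi)\le\mathbf EZ'X(T)\le X_0,$$
with equality throughout only if $X(T)=g(\xi)$ a.s. Replicate $g(\hat\xi)$, and keep $K=X_0-\hat{\mathbf E}g(\hat\xi)$ in the bond.

Suppose finally that $K=0$ and $\mathbf P(\Lambda<R)>0$. On $\{\Lambda<R\}$, given $\mathcal F_T$, the variable $\xi$ has a positive density on $\mathbf R$, while $g(\xi)=X(T)$ is fixed. So $g$, and hence $X(T)$, is constant. $\square$

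*Proof of Lemma 4.1.* Define $G=\int g\,d\beta_*$ on $[0,T)$ as follows. On $[s_k,s_{k+1})$, let $g(t)=(s_{k+1}-t)^{-1/2}$ until $G$ first reaches $-K(s_k)$, and let $g=0$ afterwards. The level is reached before $s_{k+1}$, since $\int(s_{k+1}-t)^{-1}dt$ diverges. Thus $G\ge-K$ and $G(s_{k+1})=-K(s_k)$.

The process $G$ is a continuous $\hat{\mathbf P}$-local martingale whose paths are bounded below. Hence $\int_0^Tg^2dt<\infty$, and $G(T)=-K(T-)=-K(T)$. The wealth $Y+G\ge Y-K$ satisfies (2.1). $\square$

*Proof of Theorem 5.1.* If (b) holds with $R=0$, then $\rho_I=\rho=0$ a.e., and (a) holds with trivial $\mathcal G_t$. So we may assume $R>0$ in case (b). Write $X(\cdot,\pi)$ in the form (2.2), with $h\ge0$ and $|\lambda|\le\rho_I$. Proposition 4.1 and Lemma 4.1 give (i). The last assertion of Proposition 4.1 gives (iii).

For (ii), apply Proposition 4.1 to
$$X'=X+\int h(\rho-\lambda)\,dt=X_0+\int h(\rho\,dt+db).$$
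We have $X'(T)\ge X(T)$, and the inequality is strict with positive probability because $\pi$ is not efficient. The resulting fund strategy therefore strictly dominates $\pi$. $\square$

Corollary 5.1 follows from parts (i) and (ii), since a maximal selection satisfies $\rho_I\le\rho$ for all $I$.

*Proof of Theorem 5.2.* By Corollary 5.1, it suffices to optimize over fund strategies with nonnegative wealth. Let $\bar U$ be the infimum of the affine majorants of $U$ on $[0,\infty)$. It is concave and satisfies Condition 3.3.

(i) The nonnegative variables bounded above by the terminal wealth of such a strategy form a convex set which is closed in probability (Kramkov and Schachermayer (1999), Proposition 3.1). This set is bounded in $L_1(\hat{\mathbf P})$. By Hölder's inequality, its elements have bounded $\mathbf P$-moments of each order in $(\gamma,1)$, so $\bar U^+$ is uniformly integrable on it.

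By Komlós' theorem, convex combinations of the tails of a maximizing sequence converge a.s. Concavity, upper semicontinuity and Fatou's lemma show that the limit is a maximizer. Hence some fund wealth $X$ maximizes $\mathbf E\bar U(X(T))$, and the value is finite. This proves (i).

(ii) It suffices to show that $U(X(T))=\bar U(X(T))$ a.s. for this $X$. Upper semicontinuity and the growth bound give $\bar U(0)=U(0)$.

Suppose $U(x)<\bar U(x)$ at some $x>0$. A short chord of $\bar U$ around $x$ still lies above $U$, so $\bar U$ is affine near $x$. Its slope there is positive. Otherwise $\bar U(x)=M:=\sup U$, while $U\le M-\varepsilon$ on $[0,x']$ for some $\varepsilon>0$ and $x'>x$. The line through $(0,M-\varepsilon)$ and $(x',M)$ would then be a majorant lying below $M$ at $x$.

By a countable covering, it remains to prove the following claim. Suppose that $\bar U$ equals an affine function $\ell$ of slope $p>0$ on $[x_1-\varepsilon,x_2+\varepsilon]\subset(0,\infty)$, and that $x_1,x_2$ are not atoms of $X(T)$. Then $F=\{x_1<X(T)<x_2\}$ is a null event.

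For $s=T-u$ put
$$F_s=\{x_1<X(s)<x_2\},\qquad\tau=\inf\{t\ge s:X(t)\notin(x_1,x_2)\}\wedge T.$$
By continuity of $X$, as $u\to0$ we have $\mathbf 1_{F_s}\to\mathbf 1_F$ a.s. and $\mathbf P(F_s,\tau<T)\to0$.

Let $V(y)=\sup_x(\bar U(x)-xy)$. This function is convex and nonincreasing, $V(p)=\ell(0)$, and $V(y)\le C(1+y^{-d})$ with $d=\gamma/(1-\gamma)$. Hence
$$V(pz)-V(p)\le C|z-1|(1+z^{-d}),\qquad z>0.$$
Take $z=\hat Z(T)/\hat Z(\tau)$ in the inequality $\bar U(X(T))\le V(pz)+pzX(T)$. We have $\mathbf E\{zX(T)\mid\mathcal F_\tau\}\le X(\tau)$ and $\mathbf E\{(z-1)^2\mid\mathcal F_\tau\}\le Cu$, and the conditional moments of $1/z$ are bounded. The Cauchy–Schwarz inequality gives, on $F_s$,
$$\mathbf E\{\bar U(X(T))\mid\mathcal F_\tau\}\le\ell(X(\tau))+C\sqrt u\,\mathbf 1_{\{\tau<T\}}.\tag{7.5}$$

For $\eta>0$, let $G(t)=\eta u^{-1/2}(\beta_*(t)-\beta_*(s))$, and let $\tau'$ be the first time after $s$ at which $|G|=\varepsilon$, capped at $T$. On $F_s$, modify the strategy so that its wealth is $X(t\wedge\tau)+G(t\wedge\tau\wedge\tau')$ for $t\ge s$. This wealth stays in the interval where $\bar U=\ell$. The optimality of $X$ and (7.5) give
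$$p\,\eta\,u^{-1/2}\,\mathbf E\,\mathbf 1_{F_s}\int_s^{\tau\wedge\tau'}\rho\,dt\le C\sqrt u\;\mathbf P(F_s,\tau<T).$$
Chebyshev's inequality gives $\mathbf P(\tau'<T)\le2(1+\bar\rho^2T)\eta^2/\varepsilon^2$. Therefore
$$\mathbf E\,\mathbf 1_{F_s}\frac1u\int_s^T\rho\,dt\le\Big(\frac C{p\eta}+\bar\rho\Big)\mathbf P(F_s,\tau<T)+\frac{2\bar\rho(1+\bar\rho^2T)\eta^2}{\varepsilon^2}.$$
Let $u\to0$ and then $\eta\to0$. Fatou's lemma and the hypothesis in (ii) give $\mathbf P(F)=0$.

(iii) Let $x(y)$ be the least maximizer of $U(x)-xy$. It is nonincreasing in $y$, is at most $C(1+y^{-1/(1-\gamma)})$, and tends to $0$ as $y\to\infty$. If $x(0+)\le X_0$, then $U(X_0)=\sup U$, and holding the bond is optimal.

Otherwise, since $\hat Z(T)$ is lognormal, the function $y\mapsto\hat{\mathbf E}\,x(y\hat Z(T))$ is continuous and takes the value $X_0$ at some $y>0$. The claim $G=x(y\hat Z(T))$ is replicable, by the proof of Proposition 4.1(b). For any nonnegative fund wealth $X'$,
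$$U(X'(T))\le U(G)+y\hat Z(T)(X'(T)-G).$$
Taking expectations shows that $G$ is optimal. $\square$

*Proof of Theorem 6.1.* Given $\delta$ and $\xi$, put $\kappa=\delta/(2(1-\delta))$ and $M(t)=\mathbf E\{\xi e^{\kappa R}\mid\mathcal F_t\}$. Write $d\langle M,w\rangle=M(t-)\psi(t)\,dt$. Under the probability $\widetilde{\mathbf P}$ with density proportional to $M(T)$, the process $\widetilde w=w-\int\psi\,dt$ is a Wiener process.

We have $\psi=0$ a.e. exactly when $\mathbf E\,\xi e^{\kappa R}\mathbf 1_A(w(t)-w(s))=0$ for all $s<t$ and $A\in\mathcal F_s$. By uniqueness of Laplace transforms and Lévy's theorem, (a) holds if and only if $\psi=0$ for all $\delta$ and $\xi$.

For a positive wealth process with $\sigma^\top\pi=Xu$, Itô's formula gives
$$\mathbf E\,\xi X(T)^\delta=J\;\widetilde{\mathbf E}\Big\{\mathcal E\Big(\delta\int u^\top d\widetilde w\Big)(T)\,\exp\int_0^Tg\,dt\Big\},\qquad J=X_0^\delta\,\mathbf EM(T),\tag{7.6}$$
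where
$$g=\delta u^\top(\theta+\psi)-\tfrac12\delta(1-\delta)|u|^2-\kappa\rho^2.$$
If $\pi\in\Sigma(m)$, then $u^\top\theta\le\rho|u|$. If in addition $u^\top\psi=0$, then $g\le0$, and the criterion is at most $J$. This bound extends to nonnegative wealth, by adding a small constant to $X$ and letting it tend to zero.

If (a) holds, then $\psi=0$. So $J$ is an upper bound on $\Sigma(m)$, and it is attained by $u=\theta_{\hat I}/(1-\delta)$. This proves (b).

If (a) fails, choose $\delta$ and $\xi$ for which $\psi$ is not a.e. zero. Take a progressive orthonormal basis $e_1,\dots,e_n$ with $\psi=|\psi|e_{m+1}$, and use these vectors as the rows of $\sigma$. For $0<\varepsilon<1$ put $r=0$ and
$$a_i=\frac{\rho}{\sqrt m}\quad(i\le m),\qquad a_{m+1}=\frac{(1-\varepsilon)\rho}{\sqrt m},\qquad a_i=0\quad(i>m+1).$$
This market belongs to $\mathbf M(\rho)$, with $\hat I=\{1,\dots,m\}$. Strategies in $\Sigma(\hat I)$ have $u^\top\psi=0$, so they achieve at most $J$. On the other hand, the bounded process
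$$u=\frac{\rho}{(1-\delta)\sqrt m}\,(e_1+\dots+e_{m-1}+e_{m+1})$$
defines a strategy in $\Sigma(m)$ with $g=2\kappa\big(\rho|\psi|/\sqrt m-\varepsilon\rho^2/m\big)$. The stochastic exponential in (7.6) has mean one and does not depend on $\varepsilon$. By monotone convergence, the criterion exceeds $J$ for small $\varepsilon$. So (b) fails. $\square$

*Proof of Corollary 6.1.* Sufficiency follows from Theorem 5.1 and Remark 3.1. Conversely, universality implies Theorem 6.1(b), with $\mathcal A$ trivial in (i) and $\mathcal A=\mathcal G_T$ in (ii). Hence $w$ is independent of $\mathcal A\vee\sigma\{R\}$. This proves (ii). In (i), $R$ is also a function of $w$, so it is constant. $\square$

*Proof of Examples 6.1 and 6.2.* We use the Neyman–Pearson argument of Föllmer and Leukert (1999). Take one stock as the fund, and let $X\ge0$ be the wealth of a strategy in it. Lemma 2.1, applied conditionally on the path of $a$, and the Neyman–Pearson lemma give
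$$\mathbf P(X(T)\ge1\mid a)\le\Phi\big(\Phi^{-1}(X_0)+\sqrt R\big).\tag{7.7}$$
Where $R>0$, equality forces $X(T)$ to be the digital claim $\mathbf 1_{\{\hat Z(T)<k\}}$ of conditional price $X_0$, and forces $X$ to be its conditional price process.

In Example 6.1, an investor in stock 2 attains (7.7) by waiting until $\chi$ is known. A dominating strategy in stock 1 would have to attain (7.7) for both values of $\chi$. Its wealth would then satisfy $X(1)\in\{0,1\}$ on $\{\chi=0\}$, and $0<X(1)<1$ on $\{\chi=1\}$. This is impossible, since $X(1)=X(1-)$ is independent of $\chi$.

In Example 6.2, $R=(T-\tau)^+$. Hold the bond until $\tau\wedge(T-\varepsilon)$. If $\tau\le T-\varepsilon$, replicate the digital claim. Otherwise follow the strategy that would replicate a digital claim of price $X_0$ if $a$ stayed zero, and stop trading at $\tau$. This attains (7.7) outside $\{T-\varepsilon<\tau\le T\}$. So the value of (3.1) is the expectation of the right side of (7.7).

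An optimal strategy would therefore attain (7.7) a.s., and so $X(t)=X_0$ on $\{t<\tau<T\}$. On $\{t<\tau\}$, the variable $X(t)$ coincides with a function of $w$, which is independent of $\tau$. Hence $X(t)=X_0$ on all of $\{t<\tau\}$, for each $t<T$. On $\{\tau>T\}$ we then have $X(T)=X_0<1$, so the left side of (7.7) is $0$ while the right side is $X_0$. This is a contradiction. $\square$
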